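\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bk}{\mathbf k}
\newcommand{\A}{\mathcal A}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fw}{\mathfrak w}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vis}{vis}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}

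\title{Milnor invariants of braids and welded braids\\ with bounded repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milnor invariants in which the index $i$ occurs at most $k_i$ times are encoded by the action of pure welded braids on a nilpotent quotient of the free group. Link-homotopy is the case $k_i=1$, for which Darn\'e proved the Andreadakis equality. We solve the Andreadakis problem for every choice of the $k_i$: the equality holds if and only if no $k_i$ exceeds $2$, or at most two of them exceed $1$. It always holds up to a finite index, with no prime factor larger than $\max k_i$. For classical braids, we also get the equality up to finite index, and we solve the problem when no $k_i$ exceeds $2$. The answer then differs from the welded one.
\end{abstract}

\section*{Introduction}

The pure braid group $P_n$ and the pure welded braid group $P\Sigma_n$ act on the free group $F_n=\langle x_1,\dots,x_n\rangle$. Each of them thus carries two filtrations: its lower central series $\Gamma_*$, and the Andreadakis filtration $\A_*$, which records the vanishing of Milnor invariants. One says that the \emph{Andreadakis equality} holds when they agree. It does for $P_n$ \cite{HM,MW}. Darn\'e \cite{Darne} proved it for both groups up to link-homotopy, where one keeps only the invariants without repeated indices. On the other hand, Darn\'e, Enomoto and Satoh \cite{DES} showed that for $n\geq3$, the subgroup $\Gamma_7(P\Sigma_n)$ has infinite index in $P\Sigma_n\cap\A_7(F_n)$.

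Homotopy and isotopy are the two ends of a tower, studied by Audoux, Meilhan and Yasuhara \cite{AMY}. Let $\bk=(k_1,\dots,k_n)$ be a list of positive integers, and let $\mathcal N(x_i)$ be the normal closure of $x_i$. The \emph{$\bk$-reduced free group} is
\[R_\bk F_n:=F_n\Big/\prod_i\Gamma_{k_i+1}\mathcal N(x_i).\]
We denote by $P_n^\bk$ and $P\Sigma_n^\bk$ the images of $P_n$ and $P\Sigma_n$ in $\Aut(R_\bk F_n)$. If all the $k_i$ are equal to $k$, these are the groups of (welded) pure braids up to self $w_k$-concordance. For $k=1$, they are the groups $hP_n$ and $hP\Sigma_n$ of \cite{Darne}. In either group, $\A_d$ is the subgroup acting trivially on $R_\bk F_n/\Gamma_{d+1}$. It contains $\Gamma_d$, and we ask how far up the tower the equality $\Gamma_*=\A_*$ persists.

\subsection*{Main results}

For welded braids, we give a complete answer.

\begin{restated}{Theorems \ref{positive} and \ref{negative}}
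The Andreadakis equality holds for $P\Sigma_n^\bk$ if and only if all the $k_i$ are at most $2$, or at most two of the $k_i$ are greater than $1$.
\end{restated}

So for $n\geq3$, welded braids up to self $w_k$-concordance satisfy the equality exactly when $k\leq2$. Where it fails, the defect is small, unlike the one found in \cite{DES}:

\begin{restated}{Theorem \ref{primes}}
Let $k=\max k_i$. In $P\Sigma_n^\bk$, each index $[\A_d:\Gamma_d]$ is finite, and divides a power of $k!$.
\end{restated}

For $k=1$, this is a new proof of the welded case of Darn\'e's theorem. For $k=2$, one has to get rid of the prime $2$. This is the main difficulty, and we deal with it by a calculus on cyclic words modulo divergences (\S\ref{squares}). Our counter-examples also say something about welded braids up to isotopy:

\begin{restated}{Corollary \ref{isotopy}}
For $n\geq3$, the Lie ring associated to the filtration $P\Sigma_n\cap\A_*(F_n)$ is not generated in degree one.
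\end{restated}

Classical braids satisfy the equality at both ends of the tower. Nevertheless, it fails for them at a level where it still holds for welded braids:

\begin{restated}{Theorem \ref{classical}}
In $P_n^\bk$, each index $[\A_d:\Gamma_d]$ is finite. The Andreadakis equality holds if at most two of the $k_i$ are greater than $1$. When all the $k_i$ are at most $2$, it holds if and only if at most three of them equal $2$.
\end{restated}

We do not obtain the full classification for classical braids, and we do not know whether odd primes actually occur in Theorem \ref{primes}.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Reminders: expansions and tangential derivations}

Our commutators are $[g,h]=ghg^{-1}h^{-1}$. Let $T$ be the free associative ring on $y_1,\dots,y_n$, and let $\fL\subset T$ be the free Lie ring, which is a direct summand. A subscript $\Q$ denotes extension of scalars, and a hat denotes completion. Words have a \emph{multidegree} $\alpha\in\mathbb N^n$ and a \emph{degree} $|\alpha|$. Multidegrees are ordered componentwise, and $e_i$ is the multidegree of $y_i$.

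We write $h\cdot z$ for the adjoint action of $h\in T$ on $z\in\fL$. For $w\in T$ without constant term, we define $\partial_i$ and $\partial_i'$ by $w=\sum\partial_i(w)y_i=\sum y_i\partial'_i(w)$. For $z,z'\in\fL$, and $h$ not involving $y_i$, we have
\[\partial_i[z,z']=z\,\partial_iz'-z'\partial_iz,\qquad \partial_i(h\cdot z)=h\,\partial_iz.\]
A Lie element $z$ of degree one in $y_i$ is equal to $\partial_i(z)\cdot y_i$.

\subsection{The $\bk$-reduced free group}

By an \emph{expansion}, we mean a morphism $E:F_n\to\widehat T_\Q^\times$ sending each $x_i$ to a conjugate of $e^{y_i}$. The next lemma is a variant of results of \cite{Darne,AMY}.

\begin{lem}\label{magnus}
The group $R_\bk F_n$ is nilpotent, and any expansion $E$ identifies its Lie ring with $\bigoplus_{\alpha\leq\bk}\fL_\alpha$. The class of $w\in F_n$ lies in $\Gamma_d(R_\bk F_n)$ if and only if $E(w)-1$ has no term of multidegree $\alpha\leq\bk$ with $|\alpha|<d$.
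\end{lem}

\begin{proof}
A commutator with more than $k_i$ entries equal to $x_i$ lies in $\Gamma_{k_i+1}\mathcal N(x_i)$. So the group is nilpotent, and its Lie ring is a quotient of $\bigoplus_{\alpha\leq\bk}\fL_\alpha$. Moreover, $E$ induces a morphism from $R_\bk F_n$ to the units of the quotient of $T_\Q$ by the words of multidegree $\not\leq\bk$. The associated graded map sends $\overline x_i$ to $y_i$, so it is inverse to the previous surjection. The last claim follows from its injectivity.
\end{proof}

\subsection{Tangential derivations}

A tuple $u=(u_1,\dots,u_n)\in\fL^n$ acts on $T$ by the derivation $y_i\mapsto[u_i,y_i]$. Tuples form a multigraded Lie ring, with bracket
\begin{equation}\label{bracket}
[u,v]_i=u(v_i)-v(u_i)-[u_i,v_i].
\end{equation}
Let $d_{ij}$ be the tuple whose only non-zero component is $y_j$, in position $i$. The $d_{ii}$ are central, and the diagonal tuples $(z,\dots,z)$ form an ideal isomorphic to $\fL$. We denote by $\fw_n$ the Lie subring generated by the $d_{ij}$ with $i\neq j$, and by $\ft_n\subset\fw_n$ the one generated by the $t_{ij}:=-d_{ij}-d_{ji}$. The latter is the Drinfeld--Kohno Lie ring \cite[\S3]{AT}, which is the Lie ring of $P_n$ \cite{FR}. Its elements kill $y_1+\dots+y_n$.

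Let $|w|$ be the class of $w$ modulo $[T,T]$, that is, a combination of cyclic words. We put
\[\dv_i(z):=|\partial_i(z)y_i|,\qquad\dv(u):=\sum_i\dv_i(u_i).\]
This \emph{divergence} is a cocycle \cite[\S3]{AT}: $\dv[u,v]=u(\dv v)-v(\dv u)$. In particular, it vanishes on $\fw_n$.

\begin{defi}
The term $u_{i,\alpha}$ of multidegree $\alpha$ of $u_i$ is \emph{visible} if $\alpha+e_i\leq\bk$. We denote by $\vis(u)$ the tuple made of the visible terms of $u$.
\end{defi}

Over any field, the centralizer of $y_i$ in the free algebra consists of polynomials in $y_i$. So the kernel of $\vis$ on $\fw_n$ is the kernel of the action on $\bigoplus_{\alpha\leq\bk}\fL_\alpha$, and it is an ideal.

\subsection{Logarithms and the Johnson morphism}\label{logs}

Let $(G,\fg)$ be $(P\Sigma_n,\fw_n)$ or $(P_n,\ft_n)$. In both cases there are an expansion $E$ and a morphism $\log:G\to\widehat\fg_\Q$, for the Campbell--Hausdorff product, such that
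\[E\circ g=e^{\log g}\circ E\qquad(g\in G).\]

\paragraph{Welded braids:} The group $P\Sigma_n$ is generated by the automorphisms $\chi_{ij}$ sending $x_i$ to $x_jx_ix_j^{-1}$ and fixing the other generators. We take $E(x_i)=e^{y_i}$ and $\log\chi_{ij}=d_{ij}$, as in \cite{BP,BD}.

\paragraph{Classical braids:} A rational associator gives a morphism $P_{n+1}\to\exp\widehat\ft_{n+1,\Q}$ which sends each standard generator $A_{ij}$ to a conjugate of $e^{t_{ij}}$, and sends $P_n$ into $\exp\widehat\ft_{n,\Q}$ \cite{Drinfeld,BN}. We restrict it to the two factors of $P_{n+1}=F_n\rtimes P_n$, with $x_i=A_{i,n+1}$ and $y_i=t_{i,n+1}$.

\medskip
We use the same letter for an element of $G$ and for its image in $G^\bk$.

\begin{lem}\label{criterion}
An element $g$ lies in $\A_d$ if and only if $\vis(\log g)$ has no term of degree less than $d$. Its part $\tau(g)$ of degree $d$ then has integer coefficients, and $\tau$ is an injective morphism on $\A_d/\A_{d+1}$, with $\tau(\Gamma_d)=\vis(\fg_d)$. As a consequence, all the indices $[\A_d:\Gamma_d]$ are finite, and the Andreadakis equality holds if and only if $\tau(\A_d)=\vis(\fg_d)$ for all $d$.
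\end{lem}

\begin{proof}
Let $u=\log g$. By Lemma \ref{magnus}, $g\in\A_d$ if and only if $e^u$ is the identity modulo words of multidegree $\not\leq\bk$ or of degree greater than $d$. This means that all the $[u_i,y_i]$ vanish modulo these words, which is the first claim. In that case, $[\tau(g)_i,y_i]$ is the class of $g(x_i)x_i^{-1}$ in degree $d+1$, so that $\tau$ is the usual Johnson morphism. This class is integral. Since $\ad y_i$ is injective on $\fL_\alpha$ modulo every prime when $\alpha\neq e_i$, the tuple $\tau(g)$ is integral too.

The Campbell--Hausdorff formula shows that $\tau$ is additive and that $\tau(\Gamma_d)=\vis(\fg_d)$. As $\tau(\A_d)$ consists of integral points in the rational span of $\vis(\fg_d)$, the index of $\Gamma_d\A_{d+1}$ in $\A_d$ is finite. We conclude by descending induction, since $\A_d=1$ for large $d$.
\end{proof}

\begin{rmq}\label{sublist}
Adding a trivial last strand and forgetting it give a split injection which preserves both filtrations. Conjugating by a braid permutes the $k_i$. So the Andreadakis equality does not depend on the order of the list $\bk$, and it passes to sublists.
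\end{rmq}

\section{The Andreadakis equality up to finite index}

The following argument is the usual separation of weights by Adams operations.

\begin{theo}\label{primes}
Let $k=\max k_i$. In $P\Sigma_n^\bk$, each index $[\A_d:\Gamma_d]$ divides a power of $k!$.
\end{theo}

\begin{proof}
By Lemma \ref{criterion}, $P\Sigma_n^\bk$ is the group generated by the $d_{ij}$ inside the nilpotent Lie algebra $\fw_{n,\Q}/\ker(\vis)$. For $\lambda\in\Z^n$, multiplication by $\lambda^\alpha=\prod\lambda_j^{\alpha_j}$ in multidegree $\alpha$ is an endomorphism of this Lie algebra. It induces the endomorphism $\psi_\lambda:\chi_{ij}\mapsto\chi_{ij}^{\lambda_j}$ of the group, which preserves both filtrations.

Give $\chi_{ij}$ the multidegree $e_j$. The logarithm of an iterated commutator of multidegree $\alpha$ only has terms of multidegree $\geq\alpha$, so this commutator is trivial unless $\alpha\leq\bk$. Thus $\Gamma_r/\Gamma_{r+1}$ is generated by elements on which the $\psi_\lambda$ act by $\lambda^\alpha$, with $\alpha\leq\bk$ and $|\alpha|=r$. Through $\tau$, the group $\A_m/\A_{m+1}$ embeds into a sum of similar eigenspaces, with $|\alpha|=m$.

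The Vandermonde matrix $(a^b)_{0\leq a,b\leq k}$ is invertible over $\Z[1/k!]$. So there are a power $N$ of $k!$ and integers $c_\lambda$ such that, for $\alpha\leq\bk$, the sum $\sum c_\lambda\lambda^\alpha$ is $N$ if $|\alpha|=r$, and $0$ otherwise. For $m>r$, the operator $\sum c_\lambda\psi_\lambda$ then acts both by $N$ and by $0$ on
\[\frac{\Gamma_r\cap\A_m}{(\Gamma_{r+1}\cap\A_m)(\Gamma_r\cap\A_{m+1})}.\]
These groups, for $r<d\leq m$, are the successive quotients of a finite filtration of $\A_d/\Gamma_d$.
\end{proof}

\section{The Andreadakis equality}

We first describe $\fw_n$ in the multidegrees where some letter is not repeated. This is a linear counterpart of the decomposition theorem of \cite{Darne}.

\begin{lem}\label{linear}
If $z\in\fL$ does not involve $y_i$, the tuple with $z$ in position $i$ and $0$ elsewhere lies in $\fw_n$. If $\beta_n=1$, every family $(u_i)_{i<n}$ of elements of $\fL_\beta$ extends to an element of $(\fw_n)_\beta$, and $(\fw_n)_\beta$ is the kernel of $\dv$ on $\fL_\beta^n$.
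\end{lem}

\begin{proof}
For the first claim, take brackets of the $d_{ij}$ with $i$ fixed. For the second one, suppose that $u_i=h_i\cdot y_n$ for $i<n$, where $h_i$ does not involve $y_n$. Then $[d_{nj},u]_i=(h_iy_j)\cdot y_n$. Starting from the $d_{in}$, we get all families in this way. Finally, $\dv_n(h\cdot y_n)=|hy_n|$ determines $h$, so a tuple of multidegree $\beta$ with zero divergence is determined by its first $n-1$ components.
\end{proof}

\subsection{Divided squares}\label{squares}

Fix $\beta\in\{1,2\}^n$ with $\beta_n=1$, and let $S=\{i\mid\beta_i=2\}$. In this subsection, we identify the index $i$ with the letter $y_i$. For $U\subseteq S$, let $T_U\subset T_\Q$ be the subring generated by $T$ and by the $y_j^2/2$, for $j\in U$. It has a basis made of rescaled words. Its adjoint action preserves $\fL_U:=T_U\cap\fL_\Q$. We consider the following lattices of cyclic words of multidegree $\beta$:
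\[W_U:=\sum_{i\in S}\dv_i(\fL_{U-\{i\}})_\beta\ \subseteq\ C_U:=|T_U|_\beta.\]
The next proposition will allow us to remove the denominators coming from exponentials.

\begin{prop}\label{key}
We have $W_S\cap C_\varnothing=W_\varnothing$.
\end{prop}

It is enough to show that $W_{U\cup\{a\}}\cap C_U\subseteq W_U$ whenever $a\in S-U$. To this end, we extend the projection $C_U\to C_U/W_U$ to a map $\Theta$ on $C_{U\cup\{a\}}$, and we show that $\Theta$ kills $W_{U\cup\{a\}}$. We are guided by two facts about Jacobi diagrams: a bubble is twice a triangle, and a triangle can be moved from one vertex to another \cite{Vogel}. Here the corresponding moves have to be deduced from divergences alone.

\subsubsection*{Step 1: definition of $\Theta$}

For $h\in T_U$ and $z,z'\in\fL_U$, none of which involves $a$, we have:
\begin{align}
\dv_a\big(h\cdot[[z,a],a]\big)&=|hza^2|-2|h\,aza|,\label{half}\\
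\dv_a\big(h\cdot[[z,a],[z',a]]\big)&=|hz\,az'a|-|hz'aza|-|h\,a[z,z']a|.\label{coherent}
\end{align}
Let $H\subset T_U$ be the subring of elements involving neither $a$ nor $y_n$. Multiplication is an isomorphism $H\otimes(H\cdot y_n)\to Hy_nH$. Indeed, for a monomial $h'$ with reversal $\tilde h'$, the product $h(h'\cdot y_n)$ is $\pm hy_n\tilde h'$, plus terms with fewer letters to the right of $y_n$.

We let $\Theta$ be the projection on the basis elements in which the two letters $a$ are not adjacent. On the span of the other ones, we define it by
\begin{equation}\label{theta}
\Theta\,\big|hz\,\tfrac{a^2}2\big|=|h\,aza|,
\end{equation}
for $h\in H$ and $z\in H\cdot y_n$. By \eqref{half}, $\Theta$ extends the projection. Moreover, \eqref{theta} holds in multidegree $\beta$ for all $h\in T_U$ and $z\in\fL_U$. To see this when $y_n$ occurs in $h$, we may assume that $h=h_0z_0$, with $h_0\in H$ and $z_0\in H\cdot y_n$. We then write $hz=h_0zz_0+h_0[z_0,z]$ and use \eqref{coherent}.

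\subsubsection*{Step 2: relations modulo divergences}

Fix another letter $y\in S-\{a\}$, and put $V=U-\{y\}$. Let $\Lambda$ be the commutative ring with infinitely many generators $\epsilon$ subject to $\epsilon^2=0$, and infinitely many generators $\delta$ subject to $\delta^3=0$. Let $\mathcal G$ be the group of units of $T_V\otimes\Lambda$ generated by the $\exp(\epsilon y_j)$, for $j\neq y,a$, and the $\exp(\delta y_j)$, for $j\in V$. Any monomial in the generators of $T_V$ other than $y$ and $a$ is a coefficient of an element of $\mathcal G$. For $g\in\mathcal G$ and a Lie element $z$, we write $z_g:=g\cdot z=gzg^{-1}$.

In this step, $g,p,q,r,s,t$ are elements of $\mathcal G$, and $\equiv$ is congruence modulo
\[W:=(\dv_y\fL_V+\dv_a\fL_V)\otimes\Lambda.\]
The part of $W$ of multidegree $\beta$ is contained in $W_U\otimes\Lambda$. The module $W$ is symmetric in $y$ and $a$. It is also stable under the substitution $\varphi:a\mapsto a_g$, because
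\[\varphi(\dv_yz)=\dv_y(\varphi z),\qquad\varphi(\dv_az)=\dv_a(g^{-1}\cdot\varphi z).\]

\begin{lem}\label{moves}
The elements $\langle s,t;g\rangle:=|s\,y\,t\,a_g\,y\,a_g|$ satisfy
\[\langle s,t;g\rangle\equiv\langle st,t^{-1};g\rangle,\qquad
\langle s,t;g\rangle\equiv\langle t,s;g\rangle,\qquad
\langle s,t;g\rangle\equiv\langle s,t;s^{-1}g\rangle.\]
\end{lem}

\begin{proof}
Let $w\in T_V\otimes\Lambda$ not involve $a$, and let $v$ be the tuple with $w\cdot a$ in position $a$ and $0$ elsewhere. The bracket $[d_{ya},v]$ has components in $\fL_V\otimes\Lambda$, in positions $y$ and $a$ only. The cocycle identity thus gives $d_{ya}|wa|\equiv0$, which is the four-term relation. The same is true with $y$ and $a$ exchanged.

Put $c=[y,a]$. These two relations say that the class of $|p\,c_1\,q\,c_2\,r\,c_3|$ is an alternating function of the ordering $(c_1,c_2,c_3)$ of $\{y,c,a\}$. So the class $Y(p,q,r)$ of $|p\,y\,q\,c\,r\,a|$ is invariant under cyclic permutations of $(p,q,r)$, and under the exchange of $y$ and $a$. Now
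\[\dv_a\big((pyq)\cdot[a,(ty)\cdot a]\big)=|p\,y\,q\,a\,t\,ya|-|p\,y\,qt\,c\,t^{-1}a|.\]
Together with the symmetric identity, this gives
\begin{equation}\label{tripod}
|p\,y\,q\,a\,t\,ya|\equiv Y(p,qt,t^{-1})\equiv|p\,a\,q\,y\,t\,ay|.
\end{equation}

The left half of \eqref{tripod} shows that $\langle s,t;1\rangle\equiv Y(s,t,1)$. The right half shows that $\langle s,t;1\rangle=|a\,s\,y\,t\,ay|\equiv Y(1,st,t^{-1})$. This proves the first relation for $g=1$. Next,
\[Y(s,t,1)-Y(s,1,t)\equiv|s\,c\,t\,ay|+|s\,ya\,t\,c|=|s\,ya\,t\,ya|-|s\,ay\,t\,ay|\equiv0,\]
again by \eqref{tripod}. This proves the second relation for $g=1$. Substituting $a_g$ for $a$, we get both relations for all $g$.

Finally, using \eqref{half}, we have
\[\dv_y\big[[a,y_p],[a,y_q]\big]=\big|[a,y_p]a\,qy\big|-\big|[a,y_q]a\,py\big|\equiv|ay_qa\,py|-|ay_pa\,qy|.\]
We substitute $a_g$ for $a$, and we remark that
\begin{equation}\label{rewrite}
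|a_gy_qa_g\,py|=\langle q^{-1}p,q;q^{-1}g\rangle.
\end{equation}
After renaming the variables, we get $\langle s,t;g\rangle\equiv\langle s^{-1},ts;s^{-1}g\rangle$. The first two relations turn the pair $(s^{-1},ts)$ successively into $(ts,s^{-1})$, $(t,s)$ and $(s,t)$, whence the third one.
\end{proof}

\subsubsection*{Step 3: $\Theta$ kills $W_{U\cup\{a\}}$}

The summand $\dv_a(\fL_U)_\beta$ lies in $W_U$. So we only need to consider $\dv_y(\fL_{V\cup\{a\}})_\beta$, with $y$ and $V$ as in Step 2.

In multidegree $\beta$, the module $\fL_{V\cup\{a\}}$ is spanned by the $(h_0yh_1yh_2)\cdot y_n$, where the $h_i$ are monomials in the generators of $T_{V\cup\{a\}}$ other than $y$. We have $[y,h_2\cdot y_n]=-(h_2\cdot y_n)\cdot y$. Applying the Leibniz rule to $h_0$, we see that this module is also spanned by the $[h\cdot y,h'\cdot y]$, for monomials $h,h'$ of the same kind.

If the generator $a^2/2$ occurs in neither $h$ nor $h'$, then this bracket is in $\fL_V$, and its divergence is in $W_U$. Otherwise, up to sign, it is a coefficient of an element
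\[z=\big[\tfrac12a_g^2\cdot y_p,\ y_q\big],\qquad g,p,q\in\mathcal G.\]
We have
\[\dv_yz=\big|\big(\tfrac12a_g^2y_p-a_gy_pa_g+\tfrac12y_pa_g^2\big)qy\big|-\big|y_q\tfrac12a_g^2\,py\big|.\]
Formula \eqref{theta} remains true with $a_g$ in place of $a$, as one sees by conjugating $h$ and $z$ by $g^{-1}$. We apply it to the part of multidegree $\beta$. The second and third terms cancel, and by \eqref{rewrite} we are left with
\[\Theta(\dv_yz)=\langle p,p^{-1}q;g\rangle-\langle q^{-1}p,q;q^{-1}g\rangle.\]
This is zero, since Lemma \ref{moves} gives
\[\langle q^{-1}p,q;q^{-1}g\rangle\equiv\langle q,q^{-1}p;q^{-1}g\rangle\equiv\langle q,q^{-1}p;g\rangle\equiv\langle p,p^{-1}q;g\rangle.\]
Proposition \ref{key} is proved.\qed

\subsection{Proof of the equality}

\begin{theo}\label{positive}
Suppose that all the $k_i$ are at most $2$, or that at most two of them are greater than $1$. Then the Andreadakis equality holds for $P\Sigma_n^\bk$.
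\end{theo}

\begin{proof}
Let $g\in\A_d$ and $u=\log g$. By Lemma \ref{criterion}, for each $\beta\leq\bk$ with $|\beta|=d$, we need to find an element of $(\fw_n)_\beta$ having the same visible part as $u_\beta$. Recall that this visible part is integral.

\textbf{Step 1.} Lemma \ref{linear} takes care of the components $u_{i,\beta}$ with $\beta_i=0$. Forgetting the corresponding strands, we may assume that all the $\beta_i$ are positive. If $n=1$, then $u=0$. If $n=2$, then $(\fw_2)_\beta$ consists of the pairs $(z,z)$ with $z\in\fL_\beta$. The tuple $u_\beta$ is a rational multiple of such a pair, so it is either invisible or in $\fw_2$. If some $k_i$ equals $1$, then $\beta_i=1$ and the $i$-th component is invisible, so Lemma \ref{linear} applies.

We are left with the case where all the $k_i$ equal $2$. If $\beta=\bk$, nothing is visible. We can thus assume that $\beta_n=1$, and use the notation of \S\ref{squares}. The invisible components of $u_\beta$ are those indexed by $S$.

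\textbf{Step 2.} Write $g$ as a word in the $\chi_{ij}$, and let $g_0$ be obtained by erasing the letters $\chi_{in}^{\pm1}$. Then $\log g_0$ is the part of $u$ not involving $y_n$. So $g_0\in\A_d$, and $\tau(g_0)$ has no term of multidegree $\beta$. Replacing $g$ by $gg_0^{-1}$, we may assume that every term of $u$ involves $y_n$.

Let $i\in S$. As $g$ acts trivially modulo $x_n$, we can write $g(x_i)=w_ix_iw_i^{-1}$, with $w_i\in\mathcal N(x_n)$. From $E(w_i)y_iE(w_i)^{-1}=e^u(y_i)$, we deduce that $E(w_i)-1$ and $u_i$ agree in degree at most one in $y_n$. In particular, $E(w_i)-1$ vanishes in all multidegrees $\alpha\leq\beta$ with $\alpha_i\leq1$, since these terms of $u_i$ are visible and of degree less than $d$.

The series $E(w_i)$ is obtained from the Magnus expansion of $w_i$, which is integral, by the substitution $y_j\mapsto e^{y_j}-1$. So in the Magnus expansion too, every non-constant term of multidegree $\leq\beta$ contains $y_i$ twice. It follows that $y_i^2/2$ does not contribute to $E(w_i)_\beta$. Hence $u_{i,\beta}\in\fL_{S-\{i\}}$.

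\textbf{Step 3.} Since $\dv(u_\beta)=0$, the element $\sum_{i\notin S}\dv_i(u_{i,\beta})$ lies in $W_S\cap C_\varnothing$. By Proposition \ref{key}, it lies in $W_\varnothing$. So the invisible components of $u_\beta$ can be replaced by integral ones, keeping the divergence equal to zero. By Lemma \ref{linear}, the resulting tuple is in $\fw_n$.
\end{proof}

\section{Counter-examples on three strands}

\begin{theo}\label{negative}
Suppose that at least three of the $k_i$ are greater than $1$, and that some $k_i$ is greater than $2$. Then $\Gamma_5\neq\A_5$ or $\Gamma_7\neq\A_7$ in $P\Sigma_n^\bk$.
\end{theo}

By Remark \ref{sublist}, we may take $n=3$, and consider two cases. In the first one, $k_1\geq2$, $k_2=2$ and $k_3\geq3$. In the second one, all the $k_i$ are at least $3$. Each time, we lift an invisible element of $\fw_3$ to the group, and we look at the next term of its logarithm.

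\subsection{Generating series}

Put $p_r=e^{r\ad y_3}(y_1)$ and $q_r=e^{r\ad y_3}(y_2)$, where $r$ is a formal variable. By \eqref{bracket},
\[A_r:=e^{r\ad d_{23}}(d_{12})=(q_r,0,0),\qquad B_t:=e^{-t\ad d_{23}}(d_{21})=(0,p_t,0).\]
These derivations act by $A_r(p_l)=[q_{r+l},p_l]$ and $B_t(q_i)=[p_{t+i},q_i]$. We find that
\[[A_s,B_t]=\big([q_s,p_{s+t}],\ [q_{s+t},p_t],\ 0\big),\]
and that the two non-zero components of $X:=[A_r,[A_s,B_t]]$ are
\begin{equation}\label{X}
\begin{aligned}
X_1&=[q_s,[q_{r+s+t},p_{s+t}]]+[q_r,[q_{r+s+t},p_{r+t}]]-[q_r,[q_s,p_{s+t}]],\\
X_2&=[q_{s+t},[q_{r+t},p_t]].
\end{aligned}
\end{equation}

Let $\rho,\sigma,\theta,\nu$ stand for the derivatives with respect to $r,s,t,v$. We apply a polynomial in these to a series by differentiating, then setting the variables to $0$. In this way, a polynomial $f(\rho,\sigma,\theta)$ applied to $X$ gives an element $X(f)$. Similarly, we put
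\[Z(f,h):=f(\rho,\sigma,\theta,\nu)\,[X,B_v]+h'(\rho,\theta|\sigma,\nu)\,\big[[A_r,B_t],[A_s,B_v]\big].\]
Only the antisymmetrization $h=h'(\rho,\theta|\sigma,\nu)-h'(\sigma,\nu|\rho,\theta)$ of $h'$ matters here. Finally, let $\Sq$ be the derivation of polynomials sending each variable to its square.

\begin{lem}\label{lift}
Let $f$ and $h'$ range over homogeneous integer polynomials of degree $e$.
\begin{enumerate}
\item Modulo diagonal tuples, the elements of $\fw_3$ of multidegree $(1,2,e)$ are the $X(f)$, and those of multidegree $(2,2,e)$ are the $Z(f,h)$.
\item Let $\xi$ be $X(f)$ or $Z(f,h)$, and let $\alpha$ be its multidegree. There is a $g\in P\Sigma_3$ such that $\log g$ only has terms of multidegree $\geq\alpha$, with $(\log g)_\alpha=\xi$, and with $(\log g)_{\alpha+e_3}$ equal to $\frac12X(\Sq f)$ or to $\frac12Z(\Sq f,\Sq h)$, respectively.
\end{enumerate}
\end{lem}

\begin{proof}
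Modulo diagonal tuples and the central elements $d_{ii}$, the ring $\fw_3$ is generated by $d_{12}$, $d_{21}$ and $d_{23}$. The first claim then follows from the Jacobi identity.

The element $\xi$ is a Lie polynomial in the $(\ad d_{23})^id_{12}$ and the $(-\ad d_{23})^jd_{21}$. Let $g$ be the corresponding product of commutators, with $\chi_{12}$, $\chi_{21}$ and $\chi_{23}^{\pm1}$ in place of $d_{12}$, $d_{21}$ and $\pm d_{23}$. In the part of $\log g$ of lowest degree in $(y_1,y_2)$, each operator $\pm\ad d_{23}$ is replaced by $e^{\pm\ad d_{23}}-1$. This replaces each variable $x$ of $f$ and $h$ by $x+x^2/2+\cdots$, whence the second claim.
\end{proof}

We describe components in the same way, with $I,J,L,M$ standing for the derivatives with respect to $i,j,l,m$. Put $K=I+J+L$. By \eqref{X}, the first component of $X(f)$ is obtained by applying to $[q_i,[q_j,p_l]]$ the polynomial
\[\hat f(I,J,L):=f(J,K,J+L)+f(K,J,J+L)-f(I,J+L,L).\]
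If $f$ has a fourth variable $\nu$, we treat it as a parameter, and we write $\hat f(I,J,L;\nu)$. Recall that the $(\ad y_3)^iy_1$ and the $(\ad y_3)^jy_2$ generate a free associative ring. So the component determines $\hat f$, which lists the coefficients of the words of shape $qqp$.

\subsection{The first case}

Take $f=\rho-\theta$. Then $\hat f=0$, so only the second component of $X(f)$ is non-zero. It is invisible, because $k_2=2$. Thus the lift $g$ from Lemma \ref{lift} lies in $\A_5$.

In multidegree $(1,2,2)$, the first and third components are visible. For $\log g$, their difference is described by the polynomial
\[\tfrac12\widehat{(\rho^2-\theta^2)}=IJ+IL-JL.\]
For an element of $\fw_3$, this difference is described by $\hat f_1$, for some integer quadratic form $f_1$. When $f_1$ is $\rho^2,\sigma^2,\theta^2,\rho\sigma,\rho\theta,\sigma\theta$, the coefficients of $IJ$, $IL$ and $JL$ in $\hat f_1$ add up to $6,4,4,2,4,4$ respectively. This sum is always even, whereas it is $1$ for $g$. So $\tau(g)\notin\vis(\fw_3)$, and $g\notin\Gamma_5$.

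\subsection{The second case}

For $\iota=1,2$, we write the $\iota$-th component of $Z(f,h)$ as the result of applying a polynomial $U_\iota$ to $[[q_i,[q_j,p_l]],p_m]$, plus the result of applying another polynomial to $[[q_i,p_l],[q_j,p_m]]$. The polynomial $U_\iota$ lists the coefficients of the words of shape $qqpp$. The other one only matters through its image $V_\iota$ under the operator
\[\Alt P:=P(I,J,L,M)-P(J,I,M,L).\]
We expand the brackets by means of \eqref{bracket}, \eqref{X} and the identity
\[[q_i,[[q_j,p_l],p_m]]=[[q_i,[q_j,p_l]],p_m]+[[q_j,p_l],[q_i,p_m]].\]
With $\Sigma=I+J+L+M$, this gives:
\begin{align*}
U_1={}&\hat f(I,J+L,M;L)-h(J,J+L|\Sigma,M)+h(J+L,L|\Sigma,\Sigma-I),\\
U_2={}&\hat f(I,J,L;\Sigma)+f(J+L,I,\Sigma,L)-f(J,I,K,M)\\
&-h(J,J+L|K,\Sigma)+h(J+L,L|I,\Sigma),\\
V_1={}&\Alt\big[\hat f(I+L,J,M;L)+\hat f(J,I+L,M;L)+h(I+L,L|\Sigma,\Sigma-J)\big]\\
&-h(I+L,L|J+M,M),\\
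V_2={}&\Alt\big[f(J,I+L,\Sigma,L)+f(I+L,J,\Sigma,L)+h(I+L,L|J,\Sigma)\big]\\
&-h(I,I+L|J,J+M).
\end{align*}

Consider the quadratic forms
\[f_0=(\rho-\theta)(\nu-\rho-\sigma)+\nu(\sigma-\nu),\qquad h_0=\theta(\theta-\sigma)-\nu(\nu-\rho).\]
We have $\hat f_0=J(L-I)+\nu(I+J-\nu)$. The contributions of $f_0$ to $U_1,U_2,V_1,V_2$ are
\[JL+JM+LM-IJ,\qquad-IJ-L\Sigma-L^2,\qquad(I-J)(L+M),\qquad M^2-L^2,\]
and those of $h_0$ are their opposites. So $Z(f_0,h_0)=0$. Up to a scalar, this is the relation of degree $6$ discovered in \cite{DES}. The corresponding lift $g$ from Lemma \ref{lift} lies in $\A_7$.

In multidegree $(2,2,3)$, the first two components are visible, so $\tau(g)$ determines $\Delta:=U_1-U_2$. This polynomial is not affected by adding a diagonal tuple. Put
\[\Phi(f,h):=\Delta(1,0,1,1)+\Delta(0,1,1,1)-\Delta(1,1,0,0).\]
This is a signed sum of values of $f$ and $h$ at integer points. Let $\overline\Phi(f,h)$ be the same sum, with each coordinate replaced by its residue modulo $2$, taken in $\{0,1\}$. As $h$ is antisymmetric, the three values of $\Delta$ become
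\begin{gather*}
2f(1101)-2f(0011)-f(1011)+f(0101)-h(01|11)-h(10|11),\\
f(1011)-f(0101)+h(01|11)-h(10|11)+h(10|01),\qquad\text{and}\qquad h(10|01).
\end{gather*}
Hence
\[\overline\Phi(f,h)=2\big(f(1101)-f(0011)-h(10|11)\big).\]
Since $\Phi\equiv\overline\Phi\pmod2$ on integer polynomials, $\Phi$ is even on $(\fw_3)_{(2,2,3)}$.

Now let $x,x'$ be integers, with residues $\bar x,\bar x'$. Modulo $4$, we have $x^2\equiv\bar x$ and $(x-\bar x)(x'-\bar x')\equiv0$, so that $xx'(x+x')\equiv xx'+\bar x\bar x'$. Thus any integer quadratic form $P$ satisfies $(\Sq P)(w)\equiv P(w)+P(\bar w)\pmod4$ at integer points $w$. It follows that
\[\Phi(\Sq f_0,\Sq h_0)\equiv\Phi(f_0,h_0)+\overline\Phi(f_0,h_0)=0+2(-1+2-0)=2\pmod4.\]
So $\Phi$ is odd on $(\log g)_{(2,2,3)}=\frac12Z(\Sq f_0,\Sq h_0)$. Therefore $\tau(g)\notin\vis(\fw_3)$, and $g\notin\Gamma_7\A_8$. This ends the proof of Theorem \ref{negative}.\qed

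\begin{cor}\label{isotopy}
For $n\geq3$, the Lie ring associated to the filtration $P\Sigma_n\cap\A_*(F_n)$ is not generated in degree one.
\end{cor}

\begin{proof}
The logarithm of the element $g$ above vanishes in degrees less than $7$, so $g\in\A_7(F_n)$. If $g$ were in $\Gamma_7(P\Sigma_n)\A_8(F_n)$, its image in $P\Sigma_3^{(3,3,3)}$ would be in $\Gamma_7\A_8$.
\end{proof}

\section{Classical braids}

\subsection{Adding a strand}

Let $t$ be the Lie morphism from the free Lie ring on $y_1,\dots,y_{n-1}$ to $\ft_n$ which sends $y_i$ to $t_{in}$. Then $\ft_n$ is the direct sum of the image of $t$ and of $\ft_{n-1}$. Let $R_i$ send a word to the sum of all the ways of replacing one factor $y_iy_i$ by $y_i$, and put $R=\sum R_i$. This operator is known as the reduced coaction \cite{Ren}; see \cite{Kuno} for a closely related description of infinitesimal braids.

\begin{lem}\label{coaction}
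Let $u=t(\eta)$. Modulo terms of degree at least $2$ in $y_n$, we have
\[u_i=-\partial_i'(\eta)\cdot y_n\quad(i<n),\qquad u_n=-\eta+R(\eta)\cdot y_n.\]
If $R(\eta)=0$, then for $i<n$, the component $u_i$ has no term of degree $2$ in $y_n$.
\end{lem}

\begin{proof}
By \eqref{bracket}, $u$ reduces to $(0,\dots,0,-\eta)$ modulo $y_n$. The first formula then follows from $\sum[u_i,y_i]=0$. Write $u_n=-\eta+r(\eta)\cdot y_n$. Then $r(y_j)=0$, and \eqref{bracket} gives
\[r([y_j,\eta])=[y_j,r(\eta)]+y_j\partial'_j(\eta)-\partial_j(\eta)y_j.\]
The operator $R$ satisfies the same recursion, so $r=R$.

If $R(\eta)=0$, the parts $v_i$ of the $u_i$ of degree $2$ in $y_n$ satisfy $\sum_{i<n}[v_i,y_i]=0$. Suppose that they are not all zero. Among their words, choose one whose first letter $y_n$ is as far to the right as possible, say a word $w$ of $v_i$. Then $y_iw$ cannot cancel in this sum, a contradiction.
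\end{proof}

\subsection{The Andreadakis problem}

\begin{theo}\label{classical}
In $P_n^\bk$, each index $[\A_d:\Gamma_d]$ is finite. The Andreadakis equality holds if at most two of the $k_i$ are greater than $1$. When all the $k_i$ are at most $2$, it holds if and only if at most three of them equal $2$.
\end{theo}

\begin{proof}
Finiteness is part of Lemma \ref{criterion}.

\textbf{Step 1.} Suppose that $k_n=1$, and that the equality holds for $\bk'=(k_1,\dots,k_{n-1})$. Let $g\in\A_d$, and write the part of degree $d$ of $\log g$ as $t(\eta)+u'$, with $u'\in\ft_{n-1,\Q}$. By Lemma \ref{coaction}, $\vis t(\eta)=\vis t(\eta_0)$, where $\eta_0$ is the part of $\eta$ of multidegree $\leq\bk'$. Moreover, $\eta_0=-\tau(g)_n$ is integral. As for $\vis(u')$, it is the Johnson image of the braid obtained by forgetting the last strand, so it lies in $\vis(\ft_{n-1})$. Hence the equality holds for $\bk$. It is obvious for $P_2\cong\Z$, and the second claim follows.

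\textbf{Step 2.} Let $\bk=(2,2,2)$. By Lemma \ref{coaction}, $\vis t(\eta)$ determines both $\eta$ and $R(\eta)$ in multidegrees $\leq(2,2)$. Since $R(y_i^3\cdot y_j)=2[y_i^2,y_j]\neq0$ for $i\neq j$, the map $\vis$ is injective on $\ft_3$ in degrees at most $4$. As $\ft_3$ is the Lie ring of $P_3$, we get $\A_d=\Gamma_d$ for $d\leq5$. Since $\A_6=1$, the equality holds. By Step 1 and Remark \ref{sublist}, it only remains to show that it fails for $\bk=(2,2,2,2)$.

\textbf{Step 3.} Let $\bk=(2,2,2,2)$, write $(y,a,b)$ for $(y_1,y_2,y_3)$, and put
\[g=\big[A_{14},[[A_{24},A_{14}],[A_{34},A_{14}]]\big],\qquad\xi=\big[y,[[a,y],[b,y]]\big].\]
On expanding $\xi$, one finds that $R(\xi)=0$. As $\xi$ has degree $3$ in $y$, Lemma \ref{coaction} shows that $t(\xi)$ is invisible. So $g\in\A_6$.

By \S\ref{logs}, we have $\log A_{i4}=t(y_i+[c_i,y_i]+\cdots)$, where $c_i$ is a rational combination of $y,a,b$. So the part of degree $6$ of $\log g$ is $t(\eta)$, where all the terms of $\eta$ have degree at least $3$ in $y$. Up to rational multiples of $d_{12}(\xi)$ and $d_{32}(\xi)$, the term $\eta_{(3,2,1)}$ is
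\begin{equation}\label{next}
\tfrac12\big[y,[[a,[a,y]],[b,y]]\big]=-\tfrac12(y^2a^2y-2yayay+ya^2y^2)\cdot b.
\end{equation}
These multiples are killed by $R_y$, which commutes with $d_{32}$ and with $\ad a=d_{12}+d_{32}$.

Suppose that $g\in\Gamma_6$. Then there is an integral $\zeta$ such that the fourth components of $t(\zeta)$ and $t(\eta)$ have the same visible part. By Lemma \ref{coaction}, this gives $\zeta_{(2,2,2)}=0$, and then, in multidegree $(2,2,1)$,
\begin{equation}\label{impossible}
R_y(\eta_{(3,2,1)})=R_y(\zeta_{(3,2,1)})+R_a(\zeta_{(2,3,1)}).
\end{equation}

\textbf{Step 4.} Let $\phi$ be the linear form on words whose only non-zero values are
\[\phi(yabya)=\phi(ayayb)=1,\qquad\phi(yayab)=-1,\qquad\phi(yaayb)=\phi(ayyab)=2.\]
The module $\fL_{(3,2,1)}$ is spanned by the $h\cdot b$, for $h=y^iay^jay^l$ with $i+j+l=3$. The value $\phi(R_y(h\cdot b))$ is the sum of the coefficient of $yabya$ and of $\phi(R_y(h)b)$. These are:
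\[\begin{array}{c|cccccccccc}
ijl&300&030&003&111&210&120&021&012&201&102\\\hline
yabya&0&0&0&0&1&1&-1&-1&2&-2\\
\phi(R_y(h)b)&0&4&0&0&-1&-1&1&1&2&2
\end{array}\]
So $\phi$ vanishes modulo $4$ on $R_y(\fL_{(3,2,1)})$. Lie elements of degree $6$ change sign under the reversal of words, and so do their images by $R_y$ and $R_a$. On such elements, exchanging $y$ and $a$ turns $\phi$ into $-\phi$ modulo $4$. Hence $\phi$ also vanishes modulo $4$ on $R_a(\fL_{(2,3,1)})$. But by \eqref{next} and the table, $\phi(R_y\eta_{(3,2,1)})=-2$. This contradicts \eqref{impossible}, so $g\notin\Gamma_6$.
\end{proof}

\section{Topological interpretation}

Write $g(x_i)=w_ix_iw_i^{-1}$, where the exponent sum of $x_i$ in $w_i$ is zero. Up to conventions, the Milnor invariant $\mu(i_1\cdots i_d\,i)$, of degree $d$, is the coefficient of $y_{i_1}\cdots y_{i_d}$ in the Magnus expansion of $w_i$. Each index $j$ occurs at most $k_j$ times in $i_1\cdots i_d\,i$ exactly when this term is visible. A non-constant term $v$ of minimal multidegree in this expansion gives the term $[v,y_i]\neq0$ in the expansion of $g(x_i)x_i^{-1}$. So $\A_{d+1}$ is defined by the vanishing of the visible Milnor invariants of degree at most $d$.

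By \cite{AMY}, two welded string links act in the same way on $R_{(k,\dots,k)}F_n$ if and only if they are self $w_k$-concordant. We can thus restate our results for constant lists.

\begin{theo}
Consider the following assertion: for every $d$, the Milnor invariants of degree at most $d$ in which each index occurs at most $k$ times classify pure welded braids on $n$ strands, up to self $w_k$-concordance and elements of $\Gamma_{d+1}(P\Sigma_n)$. It is true if and only if $k\leq2$ or $n\leq2$. For classical pure braids and $k=2$, the corresponding assertion is true if and only if $n\leq3$.
\end{theo}

\end{document}
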